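# Exact results for the symmetry-breaking transition of solitons in fractional couplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spontaneous symmetry breaking (SSB) of solitons in the dual-core coupler with cubic self-focusing and fractional diffraction of Lévy index $\alpha$. The type of this transition was previously inferred from numerical solutions and a variational approximation (VA). We prove that the SSB bifurcation is subcritical for every $1\le\alpha\le2$, with an explicit lower bound on the backward curvature that grows with the fractionality $2-\alpha$. For every $1<\alpha\le2$, the ground state jumps to an asymmetric soliton at a norm strictly below the bifurcation point. The main tool is an exact counterpart of the VA, which defines a family of fundamental asymmetric solitons. For this family we prove the conjecture of Strunin and Malomed that the bifurcation is *extreme* subcritical at $\alpha=1$. For $\alpha$ slightly above 1, the family has exactly one turning point, and we find sharp asymptotic laws for it and for the jump. Subcriticality is also proved for slowly and rapidly moving solitons.

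## I. Introduction

The fractional Schrödinger equation originates in Laskin's extension of quantum mechanics to Lévy flights [1]. Its kinetic operator is the Riesz derivative $A=(-\partial_x^2)^{\alpha/2}$, which multiplies the Fourier transform by $|\xi|^\alpha$. An optical implementation was proposed in Ref. [2], and fractional dispersion has been emulated experimentally [3].

A basic nonlinear effect in optics is the SSB of solitons in two tunnel-coupled cores. For $\alpha=2$, the bifurcation point is known exactly [4]. The asymmetric solitons were studied variationally and numerically [5,6], and rigorous existence results were obtained too [7,8].

Solitons in the fractional coupler were found in Ref. [9]. Strunin and Malomed [10] studied their bifurcation numerically for $1.1\le\alpha\le2$, and by a VA with a sech profile. They found it to be subcritical, increasingly so at smaller $\alpha$. They conjectured that it becomes extreme as $\alpha\to1$, meaning that the asymmetric branch goes backward and never turns forward. These findings are reviewed in Ref. [11], and related couplers were studied numerically in Ref. [12]. Recent rigorous work on fractional systems with constrained norms [13] addresses other questions, namely existence and concentration of trapped, nonlinearly coupled states.

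To our knowledge, the direction of the bifurcation has not been proved for any $\alpha<2$. Neither the soliton nor its critical mode is available in closed form. Moreover, near $\alpha=2$ the subcriticality is very weak, so rough estimates cannot decide it.

Our objective is to settle this question without approximating the soliton's shape. The model is
$$
i\partial_tu_{1,2}=Au_{1,2}-|u_{1,2}|^2u_{1,2}-u_{2,1},\qquad 1\le\alpha\le2. \tag{1}
$$
The factor $1/2$ in front of $A$ in Ref. [10] has been absorbed into $x$, so the norms of that work equal ours times $2^{-1/\alpha}$.

Section II sets up the problem and derives two estimates for the single-core soliton. Section III develops the exact variational reduction. The main results, Theorems 1–4, are proved in Section IV. Section V summarizes them and lists what remains open.

## II. Stationary solitons and basic estimates

### A. Equations and known facts

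A *soliton* is a nonzero solution $u_{1,2}=e^{ikt}U_{1,2}(x)$ with $k>1$ and real $U_{1,2}\in H^\alpha$. In terms of $U_{1,2}=s\pm d$, it satisfies
$$
(A+\lambda_1)s=s^3+3sd^2,\qquad (A+\lambda_2)d=d^3+3s^2d, \tag{2}
$$
with $\lambda_{1,2}=k\mp1$. The rescaling $U\to\sqrt\omega\,U(\omega^{1/\alpha}x)$ multiplies both $\lambda_j$ by $\omega$ and the norm by $\omega^\sigma$. Here and below,
$$
\sigma=1-\frac1\alpha\in\left[0,\tfrac12\right],\qquad p=\frac2{1+\sigma}.
$$

The $L^2$ product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. For any pair $U$, put $N_j=\|U_j\|^2$, $T_j=\langle U_j,AU_j\rangle$, and
$$
N=N_1+N_2,\quad T=T_1+T_2,\quad P=\int\left(|U_1|^4+|U_2|^4\right)dx,
$$
$$
S=\frac{2\,\mathrm{Re}\langle U_1,U_2\rangle}{N}=\frac{\|s\|^2-\|d\|^2}{\|s\|^2+\|d\|^2},\qquad \Theta=\frac{N_1-N_2}{N}.
$$
We call $S$ the overlap and $\Theta$ the asymmetry. They obey $S^2+\Theta^2\le1$. The energy is $E=T/2-P/4-NS/2$, and *ground states* are its global minimizers at fixed $N$.

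Every soliton has $xU'\in H^\alpha$. To see this, write $U'=\mathcal G*(3U^2U')$, where the resolvent kernel satisfies $\mathcal G\in L^1$ and $x\mathcal G\in L^2$. Multiplying by $\min(|x|,n)$ and using $U\to0$ at infinity gives an $L^2$ bound independent of $n$. The same equation then gives the $H^\alpha$ bound.

We may therefore use the dilations $U\to\sqrt\beta\,U(\beta x)$ as variations. This gives the Pohozaev identities
$$
P=2\alpha T=p\,(k-S)N. \tag{3}
$$

For positive solitons, the Hessian of $E+kN/2$ in imaginary directions is nonnegative with kernel $U$, by the Perron–Frobenius theorem. Let $\mathcal L$ be the Hessian in real directions. We use the standard criteria [14]:

* If $\mathcal L$ has a negative direction orthogonal to $U$, the soliton is *unstable*: the linearized problem has a positive growth rate.
* Suppose $\mathcal L$ has exactly one negative eigenvalue and kernel $U'$. Then the soliton is unstable if $dN/dk<0$. If $dN/dk>0$, it is a strict local minimizer of $E$ at fixed $N$, up to phase and translation.

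We also use the results of Frank and Lenzmann [15], which are classical for $\alpha=2$. The equation
$$
AQ+Q=Q^3 \tag{4}
$$
has an even, positive, decreasing solution $Q$, lying in all Sobolev spaces, which optimizes the Gagliardo–Nirenberg inequality. Every optimizer is a multiple of a dilated and translated $Q$. The operator $L=A+1-3Q^2$ has kernel spanned by $Q'$ and exactly one negative eigenvalue $-\mu$. Its normalized eigenfunction $\phi$ is even and positive. We set
$$
M=\|Q\|^2,\qquad q=Q(0)^2,\qquad V=\int Q^2\phi^2dx,\qquad \rho=\langle Q,\phi\rangle/\sqrt M\in(0,1].
$$
Note that $\int Q^4dx=pM$ and $LQ=-2Q^3$.

Finally, $\widehat Q$ is nonnegative and nonincreasing in $|\xi|$. This follows from the theorem of Lenzmann and Sok [16] that such an optimizer equals its rearrangement in Fourier space, up to phase and translation.

### B. The peak intensity and the critical mode

**Lemma 1.** *For $1\le\alpha\le2$,*
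$$
q\le\frac{2\alpha(3\alpha+2)}{5\alpha^2-4}. \tag{5}
$$

Equality holds at $\alpha=2$. The proof uses a first integral of Eq. (4), a Fourier-space analogue of the Hamiltonian identity of Ref. [17].

*Proof.* Write $Q(x)=Q(0)\int e^{i\xi x}\nu(\xi)d\xi$. Then $\nu$ is an even probability density, nonincreasing in $|\xi|$, with finite moments. The kernel
$$
K(\xi,\xi')=\frac{\xi'|\xi|^\alpha+\xi|\xi'|^\alpha}{\xi+\xi'}
$$
extends to a continuous function, homogeneous of degree $\alpha$. We have
$$
q\iint K\,e^{i(\xi+\xi')x}\nu(\xi)\nu(\xi')\,d\xi\,d\xi'=\tfrac12Q^4-Q^2,
$$
because both sides vanish at infinity and have derivative $2Q'AQ$.

Set $x=0$ and average over the signs of $\xi,\xi'$. For $\xi,\xi'>0$ and $y=\ln(\xi/\xi')$, the averaged kernel is
$$
\frac{\xi^2\xi'^\alpha-\xi'^2\xi^\alpha}{\xi^2-\xi'^2}
=(\xi\xi')^{\alpha/2}\,\frac{\sinh[(1-\alpha/2)y]}{\sinh y}
\le\left(1-\frac\alpha2\right)(\xi\xi')^{\alpha/2}.
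$$
Denoting the mean with respect to $\nu$ by $\mathbb E$, we obtain $q-2\le(2-\alpha)(\mathbb E|\xi|^{\alpha/2})^2$.

The density $\nu$ is a mixture of uniform densities on intervals $[-r,r]$, for which the mean of $|\xi|^b$ is $r^b/(1+b)$. The Cauchy–Schwarz inequality in $r$ therefore gives
$$
(\mathbb E|\xi|^{\alpha/2})^2\le\frac{4(1+\alpha)}{(2+\alpha)^2}\,\mathbb E|\xi|^\alpha .
$$
Equation (4) at $x=0$ says that $\mathbb E|\xi|^\alpha=q-1$. Combining these relations yields $(q-1)(5\alpha^2-4)\le(2+\alpha)^2$, which is (5). ∎

**Lemma 2.** *One has $\mu\ge2p$ and*
$$
\sigma(1+\sigma)\left(\frac{2V}\mu\right)^2\le R(\sigma)\equiv\sigma(1+\sigma)\left(\frac{2+5\sigma}{1+6\sigma}\right)^2. \tag{6}
$$
*The function $R$ increases from $R(0)=0$ to $R(1/2)=243/256<1$.*

*Proof.* Let $e=Q/\sqrt M$. Since $L$ has only one negative eigenvalue, $-2p=\langle e,Le\rangle\ge-\mu\rho^2$. Hence $\rho^2\ge2p/\mu$, and in particular $\mu\ge2p$.

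Next, $\langle e,Q^2e\rangle=p$, and $LQ=-2Q^3$ gives $\langle e,Q^2\phi\rangle=\mu\rho/2$. The Cauchy–Schwarz inequality with the nonnegative weight $q-Q^2$ gives
$$
(q-p)(q-V)\ge\rho^2\left(q-\frac\mu2\right)^2\ge\frac{2p}\mu\left(q-\frac\mu2\right)^2 .
$$
With $z=2q/\mu$, this implies
$$
\frac{2V}\mu\le z-\frac{p(z-1)^2}{q-p}\le1+\frac14\left(\frac qp-1\right).
$$
By Lemma 1 and $\sigma\le1/2$,
$$
\frac qp-1\le\frac{4-5\sigma+2\sigma^2}{1+8\sigma-4\sigma^2}\le\frac{4(1-\sigma)}{1+6\sigma},
$$
which proves (6). Finally,
$$
\frac{R'}R=\frac1\sigma+\frac1{1+\sigma}-\frac{14}{(2+5\sigma)(1+6\sigma)}>0,
$$
because the last denominator exceeds $17\sigma$. ∎

## III. The exact variational reduction

### A. Fundamental solitons

The VA of Ref. [10] labels asymmetric solitons by their overlap $S$. We keep this label but optimize over all profiles. Introduce the quotient of Weinstein's type [18],
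$$
J[U]=\frac MN\left(\frac P{pN}\right)^{\sigma}\left(\frac P{2\alpha T}\right)^{1-\sigma},\qquad
f(S)=\sup\{J[U]:U\text{ has overlap }S\}. \tag{7}
$$
The quotient is invariant under multiplication by constants and under dilations, and $f$ is even. The sharp Gagliardo–Nirenberg inequality reads $J[(u,0)]\le1$.

Applying that inequality in each core, followed by Hölder's inequality, gives
$$
J[U]\le\sum_j\left(\frac{T_j}T\right)^{1-\sigma}\left(\frac{N_j}N\right)^{1+\sigma}\le\frac{1+|\Theta|}2. \tag{8}
$$
The trial pair $(Q\cos\chi,Q\sin\chi)$ gives
$$
f(S)\ge1-S^2/2. \tag{9}
$$
Thus $f(0)=1$ and $f(1)=1/2$. Since $\Theta^2\le1-S^2$, these bounds also show that $f$ is continuous at $S=1$.

A pair with overlap $S_0\in(-1,1)$ can be deformed to one with overlap $S$ and the same norm:
$$
(s,d)\to(\sqrt a\,s,\sqrt b\,d),\qquad a=\frac{1+S}{1+S_0},\quad b=\frac{1-S}{1-S_0}. \tag{10}
$$
This changes $J$ by a factor that tends to 1 as $S\to S_0$, uniformly in the pair. Hence $f$ is continuous on all of $[0,1]$.

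**Lemma 3.** *For $0<S<1$, the supremum in (7) is attained. Up to phase, translation and interchange of the cores, each maximizer has a unique rescaling that is a soliton. It has $s>d>0$, both even and decreasing, and*
$$
N=\frac{M(k-S)^\sigma}{f(S)},\qquad 1-S^2\le\Theta\le\sqrt{1-S^2}. \tag{11}
$$

We call these the *fundamental solitons* with overlap $S$. Their uniqueness for given $S$ is not assumed. Every statement below applies to all of them.

*Proof.* We first relax the constraints, and then recover them by a Liouville-type argument, as in the theory of normalized solutions [19]. Maximize $P/T^{1/\alpha}$ subject to $\|s\|^2\le1+S$ and $\|d\|^2\le1-S$. Since
$$
P\le2\int(|s|^4+6|s|^2|d|^2+|d|^4)\,dx,
$$
we may replace $s,d$ by the symmetric decreasing rearrangements of their moduli. By dilation we may take $T=1$. Such a maximizing sequence is bounded in $H^{1/2}$ and pointwise by $\sqrt{2/|x|}$. It is therefore precompact in $L^4$, and a limit is a maximizer.

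Neither component vanishes. Indeed, replacing $(s,0)$ by $(s,\epsilon s)$ multiplies the quotient by $(1+6\epsilon^2+\epsilon^4)/(1+\epsilon^2)^{1/\alpha}>1$, and similarly for $(0,d)$.

After a change of amplitude, the maximizer solves (2) with $\lambda_j\ge0$, and $\lambda_j=0$ if the corresponding constraint is inactive. If $\lambda_1=0$, then $|\xi|^\alpha\hat s$ is the Fourier transform of a nonzero, nonnegative integrable function. It is thus continuous and positive at $\xi=0$, contradicting $s\in L^2$. The same applies to $\lambda_2$. Both constraints are therefore active, and $f(S)$ is attained.

The kernel of $(A+\lambda)^{-1}$ is positive, even and strictly decreasing. Hence $s,d>0$, and $s',d'<0$ for $x>0$. By the equality cases of the rearrangement inequalities [20], any maximizer differs from one of this form only by constant phases and translations of $s$ and $d$. Equality in $P$ forces a common center and equal or opposite phases.

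We next show that $\lambda_2\ge\lambda_1$ implies $d\le s$. Let $\Omega=\{d>s\}$. The kernel $\Pi_t$ of $e^{-tA}$ is even and positive, so
$$
\int_\Omega\left(d\,e^{-tA}s-s\,e^{-tA}d\right)dx
=\int_\Omega\int_{\Omega^c}\Pi_t(x-y)\,[d(x)s(y)-s(x)d(y)]\,dy\,dx\ge0 .
$$
Dividing by $t$ and letting $t\to0$ gives
$$
0\le\int_\Omega(sAd-dAs)\,dx=\int_\Omega sd\,[\lambda_1-\lambda_2+2(s^2-d^2)]\,dx .
$$
The last integrand is negative, so $\Omega$ is empty.

Symmetrically, $\lambda_1\ge\lambda_2$ would imply $s\le d$, which contradicts $S>0$. Thus $\lambda_2>\lambda_1$, and a unique rescaling makes $\lambda_2-\lambda_1=2$. Then $U_2=(A+k)^{-1}(U_2^3+U_1)>0$. Relations (11) follow from (3), (8) and (9). ∎

### B. Monotonicity, convexity and instability

For a positive soliton with $d\not\equiv0$, define
$$
\mathcal V=\left(\|s\|^{-2}+\|d\|^{-2}\right)\int s^2d^2dx .
$$

**Lemma 4.** *Let $S_0$ be the overlap of such a soliton, and let $h(S)$ be the value of $J$ along the deformation (10). At $S=S_0$,*
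$$
(\ln h)'=\ell\equiv-\frac{1+\sigma}{k-S_0},\qquad
(\ln h)''\ge-\ell^2\left(\frac1{1+\sigma}+\mathcal V^2\right). \tag{12}
$$
*If*
$$
\sigma(1+\sigma)\mathcal V^2<1, \tag{13}
$$
*then the soliton is unstable and, for $\sigma>0$, $(h^{1/\sigma})''(S_0)>0$.*

*Proof.* Stationarity of $E$ at fixed $N$ gives $T'/2-P'/4=N/2$. Together with (3), this yields
$$
(\ln h)'=\frac{P'}P-\frac{T'}{\alpha T}=-\frac{2N}P=\ell .
$$
Along (10), $T$ is linear in $S$. Also $P=2(a^2I_s+6abI+b^2I_d)$, where $I_s=\int s^4$, $I_d=\int d^4$ and $I=\int s^2d^2$. Since $I_sI_d\ge I^2$ and $a'-b'=\frac N4(\|s\|^{-2}+\|d\|^{-2})$,
$$
\frac{P''}P-\frac12\left(\frac{P'}P\right)^2=\frac{8(I_sI_d-9I^2)(a'-b')^2}{P^2}\ge-\ell^2\mathcal V^2 .
$$
Put $u=P'/P$, so that $T'/T=\alpha(u-\ell)$. Then
$$
(\ln h)''\ge-\tfrac12u^2+\alpha(u-\ell)^2-\ell^2\mathcal V^2 .
$$
Minimizing over $u$ proves (12).

For $\sigma>0$, the sign of $(h^{1/\sigma})''$ is that of $\ell^2/\sigma+(\ln h)''$, which is positive under (13). The energy of any pair is minimized over dilations where $P=2\alpha T$. By (7), the minimum is
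$$
\min_\beta E=-\frac N2\left[S+\tau(N)J^{1/\sigma}\right],\qquad
\tau(N)=\frac\sigma{1+\sigma}\left(\frac NM\right)^{1/\sigma}. \tag{14}
$$
Thus $E$ has negative second derivative along a curve of fixed norm through the soliton.

For $\sigma=0$, we have $E=\beta(T/2-P/4)-NS/2$. At the soliton, $E_{\beta\beta}=0$ and $E_{\beta S}=N/2$, so the Hessian is indefinite. In both cases $\mathcal L$ has a negative direction orthogonal to $U$. ∎

For a fundamental soliton, $h\le f$, with equality at $S_0$. This has three consequences.

**(A)** *The function $f$ is strictly decreasing on $[0,1]$.* Since $h'(S_0)<0$, the maximum of $f$ over any closed subinterval of $[0,1)$ is attained only at its left end.

**(B)** *For $\sigma>0$, put $\Phi=f^{1/\sigma}$. A fundamental soliton of norm $N$ provides a smooth function touching $\Phi$ from below with slope $-1/\tau(N)$.* This follows from (11) and (12).

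**(C)** *If $\sigma>0$ and (13) holds for all fundamental solitons in an open interval of $S$, then $\Phi$ is strictly convex there, and $N$ strictly increases with $S$.* Indeed, $\Phi$ minus a linear function can have no interior maximum. The slopes in (B) are then subgradients of a strictly convex function.

### C. Uniform bounds

Below, $C$ denotes constants independent of $\alpha\in[1,2]$ and $S$. The Gagliardo–Nirenberg constant is bounded below by a Gaussian trial function, and above by its value at $\alpha=1$, through Hölder's inequality. Hence $C^{-1}\le M\le C$.

Define $\eta=1/(k-S)$ and $U(x)=\eta^{-1/2}W(\eta^{-1/\alpha}x)$. Then
$$
(A+1+\eta S)W_{1,2}=W_{1,2}^3+\eta W_{2,1}. \tag{15}
$$
Equivalently, $W$ solves (2) with $\lambda_1=1-\eta(1-S)>0$ and $\lambda_2=1+\eta(1+S)$.

**Lemma 5.** *Fundamental solitons satisfy $\eta+\|W\|_{H^\alpha}\le C$ and $\mathcal V\le C/S^2$.*

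*Proof.* By (3) and (11), $W$ has norm $M/f\le2M$ and kinetic energy at most $2M$. It is therefore bounded in $H^{1/2}$ and in $L^6$.

Its symmetric part obeys $(A+1)s\le s+4s^3$. The kernel of $(A+1)^{-1}$ is positive and uniformly bounded in $L^2$, so $\|s\|_\infty\le C$. Testing the second equation in (2) with $d$ gives $\lambda_2\le4\|s\|_\infty^2$, whence $\eta\le C$. Equation (15) now bounds $W$ in $H^\alpha$.

Return to the original scale. There $\mathcal V\le2\|s\|_\infty^2\le Ck$, so it remains to bound $k$. The operator $A+k+1-3s^2-d^2$ annihilates $d>0$ and is therefore nonnegative. Testing it with $s$ gives
$$
\frac N2\ge\|s\|^2\ge\int s^2(s^2-d^2)\,dx\ge\int U_2^4\,dx .
$$
The equation for $U_2$ then yields $kN_2\le\int U_2^4dx+\langle U_1,U_2\rangle\le N$. Since $S^2\le4N_2/N$, we obtain $k\le4/S^2$. ∎

## IV. Main results

### A. The direction of the SSB bifurcation

The symmetric solitons are $U_1=U_2=Q_\omega\equiv\sqrt\omega\,Q(\omega^{1/\alpha}x)$, with $\omega=k-1$.

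**Theorem 1.** *For every $1\le\alpha\le2$, the symmetric family has exactly one bifurcation point in the class of real even functions:*
$$
k_{\rm SSB}=1+2/\mu,\qquad N_{\rm SSB}=2M(2/\mu)^\sigma .
$$
*It is a subcritical pitchfork. The emerging asymmetric solitons are unstable and satisfy*
$$
N=N_{\rm SSB}\left[1-\kappa\,\Theta^2+O(\Theta^4)\right],\qquad
\kappa\ge\frac{1-R(\sigma)}{1+\sigma}. \tag{16}
$$
*The lower bound increases strictly with $2-\alpha$, from $13/384$ at $\alpha=2$ to $1$ at $\alpha=1$.*

*Proof.* Rescale (2) to $\lambda_1=1$ and $\lambda_2=1+\Lambda$, where $\Lambda=2/(k-1)>0$. The linearization at $(Q,0)$ is $L\oplus(L+\Lambda)$. On even functions it is invertible unless $\Lambda=\mu$. At that value a simple eigenvalue crosses zero transversally.

The Crandall–Rabinowitz theorem [21] gives a unique analytic curve of nearby solutions with $d\ne0$. Parametrize it by $\epsilon=\langle d,\phi\rangle$. By the symmetry $d\to-d$,
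$$
s=Q+\epsilon^2w+O(\epsilon^4),\quad d=\epsilon\phi+O(\epsilon^3),\quad \Lambda=\mu+\Lambda_2\epsilon^2+O(\epsilon^4).
$$
Orders $\epsilon^2$ and $\epsilon^3$ of (2) give
$$
Lw=3Q\phi^2,\qquad \Lambda_2=\int\phi^4dx+2\langle w,Lw\rangle . \tag{17}
$$

The function $\dot Q=\partial_\omega Q_\omega|_{\omega=1}$ solves $L\dot Q=-Q$. The lowest eigenvalue of $A-3Q_\omega^2$ is $-(1+\mu)\omega$. Differentiating it gives $6\int Q\dot Q\phi^2dx=1+\mu$. Consequently,
$$
2\langle Q,w\rangle=-2\langle\dot Q,Lw\rangle=-(1+\mu).
$$
It follows that $N=2(2/\Lambda)^\sigma[M-\mu\epsilon^2+O(\epsilon^4)]$ and $\Theta=2\rho\epsilon/\sqrt M+O(\epsilon^3)$. Hence
$$
\kappa=\frac\mu{4\rho^2}\left(1+\frac{\sigma M\Lambda_2}{\mu^2}\right). \tag{18}
$$

We now bound $\Lambda_2$ from below. The operator $L$ has one negative eigenvalue, and $\langle Q,LQ\rangle=-2pM<0$. It is therefore nonnegative on the $L$-orthogonal complement of $Q$, so
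$$
\langle w,Lw\rangle\ge\frac{\langle Q,Lw\rangle^2}{\langle Q,LQ\rangle}=-\frac{9V^2}{2pM}.
$$
The Cauchy–Schwarz inequality gives $\int\phi^4dx\ge V^2/(pM)$. Thus $\Lambda_2\ge-8V^2/(pM)$, and Lemma 2 yields
$$
\frac{\sigma M\Lambda_2}{\mu^2}\ge-\sigma(1+\sigma)\left(\frac{2V}\mu\right)^2\ge-R(\sigma).
$$
Since $\mu/(4\rho^2)\ge p/2=1/(1+\sigma)$, this proves (16).

In the original scale, $\mathcal V\to2V/\mu$ as $\epsilon\to0$. By Lemma 2, condition (13) holds for small $\epsilon\ne0$. These solitons are positive, because $U$ is the zero mode of the coupled operator with potentials $-U_j^2$ that continues its simple lowest eigenvalue. Lemma 4 gives the instability. ∎

At $\alpha=2$, all the ingredients are explicit:
$$
Q=\sqrt2\,\mathrm{sech}\,x,\quad \phi=\tfrac{\sqrt3}2\,\mathrm{sech}^2x,\quad w=\tfrac{3\sqrt2}8(\mathrm{sech}^3x-2\,\mathrm{sech}\,x).
$$
They give $\mu=3$, $\Lambda_2=-18/5$, $\rho^2=3\pi^2/32$ and $\kappa=8/(5\pi^2)$. The corresponding VA value is $1/4$.

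### B. The phase transition of the first kind

We first identify the two ends of the fundamental family. Put $G=(A+1)^{-1}$ and $g=\langle Q,GQ\rangle/M$. Jensen's inequality gives $1/p<g<1$.

**Lemma 6.** *(i) For fixed $\alpha$ and $S$ close to 1, the fundamental soliton is unique and lies on the branch of Theorem 1.*

*(ii) There is $S_*>0$, independent of $\alpha$, such that the fundamental soliton is unique for $0<S<S_*$. These solitons form an analytic branch extending to $k=\infty$, on which*
$$
S=\frac{2g}k+O(k^{-3}),\qquad N=Mk^\sigma\left[1+\frac{(1-\sigma)g}{k^2}+O(k^{-4})\right]. \tag{19}
$$
*The expansions are uniform in $\alpha$ and may be differentiated in $k$.*

*Proof.* We use two observations. First, even decreasing functions bounded in $H^1$ form a precompact set in $L^6$. Second, a nonzero, nonnegative, even decreasing solution $u$ of (4) with $\|u\|^2\le M$ equals $Q$. This holds because the Pohozaev identities give $J[(u,0)]=M/\|u\|^2$.

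(i) Use the scale of (15) and let $S\to1$. By Lemma 5, $\lambda_1\to1$ and $d\to0$ in $L^2\cap L^6$, while $\|s\|^2\to M$. Along subsequences, $s$ converges in $L^6$, and then in $H^\alpha$ by (2). Its limit is $Q$.

The second equation in (2) similarly shows that $d/\|d\|$ converges to a nonnegative normalized eigenfunction of $A-3Q^2$. This must be $\phi$, so $\lambda_2\to1+\mu$. The solitons thus approach the bifurcation point and lie on its unique branch. On that branch, $S=1-2\epsilon^2/M+O(\epsilon^4)$ determines $\epsilon>0$.

(ii) Let $X$ be the space of even functions in $L^2\cap C_0$. The operator $G:L^2\to X$ is norm-continuous in $\alpha$, because its symbol is continuous in $L^2\cap L^\infty$.

Take $S_n\to0$ and $\alpha_n\to\alpha$. By (11), $\|W_2\|=O(S_n)$. Testing the second equation in (15) with $W_1$ gives $\eta=O(S_n)$. By compactness and (15), a subsequence of $W$ converges in $X^2$ to $(u,0)$. Here $u$ solves (4), and $\|u\|^2=\lim M(\alpha_n)$.

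The Gagliardo–Nirenberg constant is a supremum of continuous functions of $\alpha$, so $M$ is upper semicontinuous. Therefore $u=Q$. The same argument applied to the single-core solitons shows that $Q$ is continuous in $\alpha$ with values in $X$.

Now put $\gamma=1/k$ and $U=\sqrt k\,Z(k^{1/\alpha}x)$. The equations become
$$
Z_{1,2}=G\left(Z_{1,2}^3+\gamma Z_{2,1}\right).
$$
At $\gamma=0$ and $Z=(Q,0)$, the linearization is an injective compact perturbation of the identity, hence invertible. The implicit function theorem gives a locally unique solution, analytic in $\gamma$, uniformly for $\alpha\in[1,2]$. By the convergence just proved, all fundamental solitons with small $S$ lie on this branch.

By symmetry, $Z_1$ is even in $\gamma$, and $Z_2=\gamma GQ+O(\gamma^3)$ is odd. This gives the expansion of $S$, which is monotone in small $\gamma$. So every small $\gamma>0$ corresponds to a fundamental soliton.

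The action of $Z$ equals $P[Z]/4$, and its $\gamma$-derivative is $-\langle Z_1,Z_2\rangle$. Hence $P[Z]=pM-2gM\gamma^2+O(\gamma^4)$. Identity (3) reads
$$
\|Z\|^2=P[Z]/p+2\gamma\langle Z_1,Z_2\rangle ,
$$
and $N=k^\sigma\|Z\|^2$ gives (19). ∎

**Theorem 2.** *For every $1<\alpha\le2$, there are $N_c\in(0,N_{\rm SSB})$ and $S_c\in(0,1)$ with the following properties.*

1. *For $N<N_c$, the only ground state, up to phase and translation, is the symmetric soliton.*
2. *At $N=N_c$, symmetric and asymmetric ground states coexist.*
3. *For $N>N_c$, ground states exist. All are fundamental solitons, up to symmetries, with $|\Theta|\ge1-S_c^2>0$.*
4. *For $N_c<N<N_{\rm SSB}$, the symmetric soliton remains a strict local minimizer of the energy at fixed norm, up to phase and translation.*

*Proof.* By (14), ground states correspond to the maximizers of $S+\tau(N)\Phi(S)$ on $[0,1]$. The point $S=0$ is never a maximizer, by (9). The point $S=1$ represents the symmetric soliton. It is a maximizer exactly when $\tau\le r(S)$ for all $S<1$, where
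$$
r(S)=\frac{1-S}{\Phi(S)-\Phi(1)} .
$$
By (A), $r$ is positive and continuous on $[0,1)$.

By Lemma 6(i), $\Phi$ is smooth just below $S=1$. There (B) gives $\Phi'=-1/\tau(N(S))$, where $N(S)$ is the norm on the bifurcating branch. Theorem 1 gives $N(S)<N_{\rm SSB}$ and $N(S)\to N_{\rm SSB}$. Hence $r(S)$ tends to $\tau(N_{\rm SSB})$ strictly from below as $S\to1$.

It follows that $r$ attains a minimum $\tau_c<\tau(N_{\rm SSB})$ in $[0,1)$. Define $N_c$ by $\tau(N_c)=\tau_c$, and let $S_c$ be the smallest minimizer of $r$. Then $S_c$ maximizes $S+\tau_c\Phi$, so $S_c>0$. This proves statements 1 and 2.

If $S$ is a maximizer for some $\tau>\tau_c$, adding the two maximality inequalities gives $(\tau-\tau_c)[\Phi(S)-\Phi(S_c)]\ge0$. Thus $S\le S_c$, and (11) proves statement 3.

The Hessian at the symmetric soliton has blocks $L$, $L_-$, $L+\Lambda$ and $L_-+\Lambda$, where $L_-=A+1-Q^2\ge0$ has kernel $Q$. For $N<N_{\rm SSB}$ we have $\Lambda>\mu$, so the last two blocks are positive definite. Since $N=2M(k-1)^\sigma$ increases with $k$, statement 4 follows. ∎

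### C. The Cauchy limit and the turning point

The fundamental family leaves the bifurcation point at $S=1$ and reaches complete asymmetry as $S\to0$. It goes *backward* where $N$ decreases as $S$ decreases.

**Theorem 3.** *(a) At $\alpha=1$, the bifurcation is extreme subcritical. The norm of the fundamental solitons is a continuous function of $S$, which falls strictly from $N_{\rm SSB}=2M$ to $M$ as $S$ goes from 1 to 0. Moreover,*
$$
\frac{N_{\rm SSB}}N-1\le\Theta\le\sqrt{\frac{N_{\rm SSB}}N-1}. \tag{20}
$$
*Every positive soliton with $U_1\ne U_2$, fundamental or not, is unstable.*

*(b) For every $\alpha>1$, the family eventually goes forward, with $N\to\infty$ as $S\to0$.*

*(c) For sufficiently small $\sigma>0$, it has exactly one turning point $S_t$. For $S>S_t$, the family goes strictly backward and is unstable. For $S<S_t$, it goes strictly forward and consists of local energy minimizers. As $\sigma\to0$,*
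$$
k_t=\sqrt{\frac{2g}\sigma}\,[1+O(\sigma)],\qquad S_t=\sqrt{2g\sigma}\,[1+O(\sigma)],\qquad
N_t=M\left(\frac{2\mathrm e\,g}\sigma\right)^{\sigma/2}[1+O(\sigma^2)]. \tag{21}
$$
*The transition of Theorem 2 obeys*
$$
N_c=M\sigma^{-\sigma}[1+O(\sigma^2)],\qquad N_{\rm SSB}/N_c\to2, \tag{22}
$$
*and the ground-state asymmetry jumps from $0$ to $1-O(\sigma^2)$.*

*Proof.* (a) For $\sigma=0$, Eq. (11) gives $N=M/f(S)$, so the first claim is (A). By (8), (9) and $S^2\le1-\Theta^2$,
$$
\frac{1+\Theta^2}2\le\frac MN\le\frac{1+\Theta}2 ,
$$
which is (20). Condition (13) holds automatically, so Lemma 4 gives the instability.

(b) This follows from (19).

(c) By Lemma 5, condition (13) holds for all $S>S_*/2$ once $\sigma$ is small. By (C) and Lemma 4, this part of the family goes strictly backward and is unstable.

For $S<S_*$, Eq. (19) gives
$$
\frac{d\ln N}{d\ln k}=\sigma-\psi(\gamma),\qquad \psi(\gamma)=2(1-\sigma)g\gamma^2+O(\gamma^4).
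$$
We may fix $S_*$, independently of $\alpha$, so small that $\psi$ is strictly increasing on this branch. For small $\sigma$, the derivative therefore has exactly one zero, at $\gamma^2=\frac{\sigma}{2g}[1+O(\sigma)]$. Substitution in (19) gives (21).

On the same branch, the rescaled $\mathcal L$ is a small bounded perturbation of $L\oplus(A+1)$, uniformly in $\alpha$. It thus has one negative eigenvalue and kernel $U'$. The stability statements follow from the sign of $dN/dk$.

By (B) and (C), $\Phi$ is strictly convex on $(S_t,1)$. The interior maximizer $S_c$ must therefore satisfy $S_c\le S_t$, and (19) applies to it. Let $k_c$ be its propagation constant. By (11), $\tau_c\Phi(S_c)=\sigma(k_c-S_c)/(1+\sigma)$. Equality of the two competing energies becomes
$$
\frac{S_c+\sigma k_c}{1+\sigma}=1+\tau_c2^{-1/\sigma},\qquad \tau_c\le r(0)\le\frac43 .
$$
This first gives $\sigma k_c\to1$. Then (19) gives $S_c=O(\sigma)$, and hence $\sigma k_c=1+O(\sigma)$. Equations (19) and (11) now yield $N_c$ and the size of the jump.

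Finally, $2\le\mu\le3q\le30$ by Lemmas 1 and 2, so $N_{\rm SSB}=2M[1+O(\sigma)]$. ∎

The upper bound in (20) has precisely the form of the limiting VA curve of Ref. [10], with the exact $N_{\rm SSB}$ in place of the approximate one. For the turning point, the VA predicts $S_t^2=2(\alpha-1)/(\alpha+1)\simeq\sigma$. Since $2g>1$ at $\alpha=1$, it has the correct exponent but underestimates the coefficient in (21).

### D. Moving solitons

For solitons $e^{ikt}U_{1,2}(x-ct)$, the symbol of $A$ is replaced by $|\xi|^\alpha-c\xi$, and the profiles are complex. By reflection, it suffices to take $c>0$.

**Theorem 4.** *For $1\le\alpha\le2$, the subcritical pitchfork of Theorem 1 persists for all sufficiently small $c$. For $1<\alpha\le2$ and all sufficiently large $c$, there is likewise a branch of symmetric moving solitons with a subcritical pitchfork. As $c\to\infty$,*
$$
\kappa\to\frac8{5\pi^2},\qquad
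N_{\rm SSB}\sim8\sqrt{\frac{\alpha(\alpha-1)}3}\left(\frac\alpha c\right)^{\frac{2-\alpha}{2(\alpha-1)}} . \tag{23}
$$

*Proof.* Work in the real Banach space of functions in $L^2\cap C_0$ with $u(-x)=\overline{u(x)}$. It is preserved by the nonlinearity and by the resolvents of the real symbols considered here. Write the equations for $s$ and $d$ as fixed-point equations using these resolvents.

At the bifurcation point with $c=0$, the new directions are odd imaginary functions. On them, $L_-$ and $L_-+\mu$ are invertible. The kernel therefore remains simple, and the crossing remains transversal.

The symmetric branch, its bifurcation point and the bifurcating curve are all obtained by the implicit function theorem. Their Taylor coefficients vary continuously when the resolvent symbols vary in $L^2\cap L^\infty$. The symmetry $d\to-d$ preserves the pitchfork. The resolvent symbols converge in this sense as $c\to0$, so $\kappa>0$ persists.

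For large $c$, we expand about the minimum of the symbol, as was done for single-core traveling waves in Ref. [22]. Put
$$
\xi_*=(c/\alpha)^{1/(\alpha-1)},\qquad \delta^2=\frac2{\alpha(\alpha-1)\xi_*^\alpha},\qquad U(x)=e^{i\xi_*x}\,\widetilde U(\delta\xi_*x).
$$
After a shift of $k$, the symbol acting on $\widetilde U$ is
$$
a_\delta(\zeta)=\frac{2\left(|1+\delta\zeta|^\alpha-1-\alpha\delta\zeta\right)}{\alpha(\alpha-1)\delta^2}.
$$
As $\delta\to0$, it tends to $\zeta^2$ locally uniformly. For $\delta\le1$, it is bounded below by $C_\alpha\min(\zeta^2,|\zeta|^\alpha)$ with $C_\alpha>0$. Hence the resolvent symbols converge in $L^2\cap L^\infty$ to those of the usual coupler.

The same continuity argument gives $\kappa\to8/(5\pi^2)$ and $\widetilde N_{\rm SSB}\to8\sqrt{2/3}$. Since $N=\widetilde N/(\delta\xi_*)$, Eq. (23) follows. ∎

Reference [10] observed numerically that motion lowers the SSB threshold. Equation (23) shows that, for $1<\alpha<2$, the threshold on this branch tends to zero as a power of the speed.

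## V. Conclusion

We have proved that the SSB bifurcation in the fractional coupler is subcritical throughout $1\le\alpha\le2$. For $\alpha>1$, the ground state undergoes a phase transition of the first kind, with an interval of bistability. The fundamental asymmetric family never turns forward exactly when $\alpha=1$, which confirms the conjecture of Ref. [10] for this family. As $\alpha\to1$, its single turning point recedes as $k_t\propto(\alpha-1)^{-1/2}$. In the same limit the jump of the asymmetry becomes complete, and the symmetric soliton remains metastable up to twice the transition norm.

Several questions remain open. Uniqueness of the fundamental soliton has been proved only near the two ends of the family. At intermediate overlaps our results hold for every maximizer, but we have not shown that the profiles form a single smooth curve. Uniqueness of the turning point is established only for $\alpha$ near 1. Monotonic growth with the fractionality is established for the lower bound on $\kappa$, not for $\kappa$ itself. Moving solitons at intermediate speeds are not covered.
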